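\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{introexample}[introtheorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introremark}[introtheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\PC}{\mathbf{P}\mathcal{C}}
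\newcommand{\PA}{\mathbf{P}\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The variety of actions on real hyperbolic spaces\\ and its length function, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duchesne and Simon gather the actions of a topological group $\Gamma$ on real hyperbolic spaces of all dimensions into one space $\PC(\Gamma)$. Their main theorems describe its topology by means of the translation length function. We give a short proof by linear algebra in Minkowski space. One Cauchy--Schwarz inequality estimates a translation length from two matrix coefficients. It yields both the continuity of the length function and a closed formula recovering a non-elementary action from its lengths.

Their assertions of injectivity and separation on the whole non-neutral locus fail for focal actions, already for the group $\mathrm{BS}(1,2)$. We prove these assertions with the focal classes removed, show that every focal class is a counterexample, and prove the remaining assertions as stated.

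We also give a one-paragraph proof, under weaker hypotheses, of their rigidity theorem for groups with a $3$-full action.
\end{abstract}

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\Gamma$ be a topological group. We consider its continuous isometric actions on real hyperbolic spaces $(\Hyp,d)$ of arbitrary dimension, finite or infinite, and ask two questions.
\begin{enumerate}[noitemsep]
\item Which actions are determined by their translation lengths?
\item What does this say about the topology of the space of all actions?
\end{enumerate}
These are the subject of the two main theorems of Duchesne and Simon \cite[Theorems 6.2 and 6.4]{DS}. Our aim is to answer them by a direct computation. No result of \cite{DS} is used.

\subsection*{The variety of actions and its length function}

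An action and a point $o\in\Hyp$ give a function $F_o(\gamma)=\cosh d(o,\gamma o)$ on $\Gamma$. Following Monod and Py \cite{MP}, such functions are said to be of \emph{hyperbolic type}. They form a space $\FF(\Gamma)$ for the topology of pointwise convergence. The \emph{length function} of $F\in\FF(\Gamma)$ is
\[
\ell_F(\gamma)=\lim_{n\to\infty}\tfrac1n\log F(\gamma^n),
\]
and $\gamma$ is \emph{loxodromic} when $\ell_F(\gamma)>0$.

Two functions $F,F'$ are \emph{homothetic} when $\log F'-t\log F$ is bounded for some $t>0$, and \emph{comparable} when one can take $t=1$. The \emph{variety of actions} $\PC(\Gamma)$ of \cite{DS} is the topological quotient of $\FF(\Gamma)$ by homothety. Homothetic functions satisfy $\ell_{F'}=t\ell_F$, so there is an induced map
\[
\Proj\ell\colon\PC(\Gamma)\to\Proj\R^\Gamma=\R^\Gamma/\R^\times .
\]

\begin{introdefinition}[neutral, elementary, focal]
Realize $F\in\FF(\Gamma)$ by the action in which the orbit of $o$ is total (Fact~\ref{fact:GNS}). We call $F$
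\begin{itemize}[noitemsep]
\item \emph{neutral} when $\ell_F=0$;
\item \emph{elementary} when $\Gamma$ fixes a point of $\Hyp$ or preserves a set of one or two points of $\partial\Hyp$;
\item \emph{focal} when it is not neutral and $\Gamma$ fixes exactly one point of $\partial\Hyp$.
\end{itemize}
We will see that these properties depend only on the class $[F]$. We write
\[
\PC_{ne}(\Gamma)\subset\PC_{nf}(\Gamma)\subset\PC_{nn}(\Gamma)
\]
for the classes that are respectively non-elementary, neither neutral nor focal, and non-neutral.
\end{introdefinition}

It is stated in \cite[Theorem 6.2]{DS} that $\Proj\ell$ is injective on $\PC_{nn}(\Gamma)$ and that this space is Hausdorff. These two assertions need a correction.

\begin{introexample}[a focal counterexample]\label{eg:BS}
Let $\Gamma=\mathrm{BS}(1,2)$ be the group of maps $\gamma(z)=2^kz+r$, with $k\in\Z$ and $r\in\Z[1/2]$, acting on the upper half-plane. The base points $si$, for $s>0$, give the comparable functions
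\[
F_{si}(\gamma)=\cosh(k\log2)+\frac{r^2}{2^{k+1}s^2}.
\]
As $s\to\infty$ they converge to $L(\gamma)=\cosh(k\log 2)$, which comes from an action by translations on the line $\Hyp^1$. All these functions have length function $|k|\log2$. On the subgroup $\{k=0\}$ the function $L$ is constant while $F_i$ is unbounded. Hence $[L]$ and $[F_i]$ are distinct non-neutral classes with the same length function, and $[L]$ lies in the closure of $\{[F_i]\}$.
\end{introexample}

The example pulls back to non-abelian free groups and to closed orientable surface groups of genus at least $2$. The first theorem shows that focal classes are the only obstruction.

\begin{introtheorem}[length function]\label{thm:length}
Let $\Gamma$ be a topological group.
\begin{enumerate}[noitemsep]
\item The maps $F\mapsto\ell_F$ and $\Proj\ell$ are continuous. The subsets $\PC_{nn}(\Gamma)$ and $\PC_{ne}(\Gamma)$ are open in $\PC(\Gamma)$.
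\item The map $\Proj\ell$ is injective on $\PC_{nf}(\Gamma)$. The spaces $\PC_{nf}(\Gamma)$ and $\PC_{ne}(\Gamma)$ are Hausdorff.
\item If $F$ is focal, then $[\cosh\ell_F]$ is a point of $\PC_{nf}(\Gamma)$ which lies in the closure of $\{[F]\}$ and has the same image under $\Proj\ell$ as $[F]$.
\end{enumerate}
\end{introtheorem}

Thus $\PC_{nf}(\Gamma)$ contains exactly one class above each non-zero projective length function. The two assertions of \cite{DS} about $\PC_{nn}(\Gamma)$ hold if and only if $\Gamma$ has no focal class. This is the case, for instance, when $\Gamma$ has no non-zero continuous homomorphism to $\R$.

For a discrete group with a finite generating set $S$, and for $\mu,\varepsilon>0$, the following sets are introduced in \cite[\S6.1]{DS}, whose main statement takes $\mu=2$:
\begin{align*}
\mathcal B(S;\mu)&=\{F\in\FF(\Gamma)\colon \max\nolimits_S F\le\cosh\mu\},\\
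\mathcal A_{nn}(S;\mu,\varepsilon)&=\{F\in\mathcal B(S;\mu)\colon \max\nolimits_S\ell_F\ge\varepsilon\},\\
\mathcal A_{ne}(S;\mu,\varepsilon)&=\{F\in\mathcal B(S;\mu)\colon \exists\,\alpha,\beta\in S,\\
&\hspace{2.5em}\ell_F(\alpha),\ell_F(\beta)\ge\varepsilon\ \text{ and }\ \ell_F(\alpha\beta)\ge\ell_F(\alpha)+\ell_F(\beta)+\varepsilon\}.
\end{align*}
Omitting the parameters, we denote by $\PA_{nn}$ and $\PA_{ne}$ the images of the last two in $\PC(\Gamma)$, and we put $\PA_{nf}=\PA_{nn}\cap\PC_{nf}(\Gamma)$.

\begin{introtheorem}[topology of the variety]\label{thm:topology}
The space $\PC(\Gamma)$ is compact for every topological group $\Gamma$. Suppose now that $\Gamma$ is discrete and finitely generated, and fix $\mu>0$.
\begin{enumerate}[noitemsep]
\item The sets $\mathcal A_{nn}$ and $\mathcal A_{ne}$ are compact and metrizable.
\item For $*\in\{nn,nf,ne\}$, the sets $\PA_*$ are compact, and $\PC_*(\Gamma)$ is their filtering union as $S$ and $\varepsilon$ vary.
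\item The sets $\PA_{ne}$ and $\PA_{nf}$ are metrizable, and $\Proj\ell$ maps each of them homeomorphically onto its image in $\Proj\R^\Gamma\setminus\{0\}$.
\item The set $\PA_{nn}$ has the same image as $\PA_{nf}$. If it differs from $\PA_{nf}$, then it is not Hausdorff and $\Proj\ell$ is not injective on it.
\end{enumerate}
\end{introtheorem}

This contains \cite[Theorem 6.4]{DS}, except for the claim that $\PA_{nn}$ is always metrizable and embedded by $\Proj\ell$. That claim is false: in Example~\ref{eg:BS}, the focal function $F_i$ belongs to $\mathcal A_{nn}(S;2,\log2)$ for $S=\{z\mapsto2z,\ z\mapsto z+1\}$.

\subsection*{One inequality and one limit}

The proof rests on the following inequality (Lemma~\ref{lem:trace}), in which the ratio plays the part of a trace:
\[
\left|\frac{F(g^2)}{F(g)}-2\cosh\ell_F(g)\right|\le2 .
\]
Applied to the powers of $g$, it gives the continuity of the length. Applied to $ha^{-n}ga^n$, where $a$ is loxodromic with isotropic eigenvectors $a^\pm$, it gives (Lemma~\ref{lem:limit})
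\[
\lim_{n\to\infty}\exp\big(\ell_F(ha^{-n}ga^n)-2n\ell_F(a)\big)=\ip{ga^+}{a^+}\ip{ha^-}{a^-}.
\]
Hence, if no boundary point is fixed, the lengths determine the matrix coefficient $g\mapsto\ip{ga^+}{a^+}$ up to a constant. The function of hyperbolic type at a suitable base point is a sum of four translates of this coefficient, which gives injectivity. The same limit produces the elements $\alpha,\beta$ required in the definition of $\mathcal A_{ne}$.

\subsection*{Groups with at most one class of actions}

The last section is independent of the two theorems above.

\begin{introtheorem}[rigidity from a coarse Cartan decomposition]\label{thm:rigidity}
Let a topological group $G$ act by isometries on a metric space $X$. Suppose that $G=B\langle a\rangle B$, where the subset $B$ has bounded orbits in $X$ and the element $a$ has positive stable translation length on $X$. Then all non-neutral functions $F\in\FF(G)$ that are bounded on $B$ are homothetic.
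\end{introtheorem}

This implies the theorem of \cite[\S7.2]{DS} on groups acting $3$-fully on $\mathrm{CAT}(-1)$ spaces, as explained in Remark~\ref{rem:full}.

\subsection*{Relations to other works}

\begin{introremark}[length spectrum rigidity]
In finite dimension, marked length spectrum rigidity is due to Kim \cite{Kim}. The proof in \cite{DS} extends his method. It recovers cross-ratios from lengths, constructs a map between limit sets, extends this map by a GNS theorem for cross-ratios, and treats homotheties with exotic representations. Ruiz Stolowicz \cite{RS} develops a parallel method with kernels on the boundary, which also covers complex hyperbolic spaces.

Injectivity on $\PC_{ne}(\Gamma)$ also follows from the much more general coarse rigidity theorem of Wan, Xu and Yang \cite{WXY}, which continues work of Furman \cite{Fur}. Its proof uses an extension lemma, admissible paths and simultaneously contracting elements. In the present setting, the limit above replaces each of these constructions.
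\end{introremark}

\begin{introremark}[borrowed ideas]
Reading matrix coefficients in the spectral radii of products of proximal matrices is a known technique in finite dimension; see Benoist \cite{Ben}, Bridgeman--Canary--Labourie--Sambarino \cite{BCLS} and Bridgeman--Canary--Labourie \cite[\S5]{BCL}. Lemma~\ref{lem:limit} is a variant of their limits.

Lemma~\ref{lem:trace} is a two-sided relative of the inequality $d(x,g^2x)\le d(x,gx)+\ell(g)+2\delta$ of Oreg\'on-Reyes \cite{Rey}, from which he deduced the continuity of the stable length. Lemma~\ref{lem:eigen} is the classical Perron--Frobenius argument with the resolvent. Lemma~\ref{lem:powers} is due to Monod and Py \cite[Theorem 3.10]{MP}, and we reproduce the proof of Monod \cite{Mon}. The scheme of exhaustion in Section~\ref{sec:topology}, and the observation that the trivial class lies in the closure of every class, come from \cite{DS}.
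\end{introremark}

\begin{introremark}[where focal actions escape]
The map between limit sets in \cite[\S4.4]{DS} requires the length function to detect when two loxodromic elements share their attracting point. For focal actions it only detects that they share their attracting point or their repelling point. The analogous failure of rigidity for actions on trees is classical \cite{CM}.
\end{introremark}

\subsection*{Conventions and notations}

Compact spaces are not assumed to be Hausdorff. An element of $\Gamma$ and the operator by which it acts are denoted by the same letter.

\section{Linear algebra of the hyperbolic space}

\subsection{The Minkowski model}

Let $E$ be a real Hilbert space. On the Hilbert space $V=\R\oplus E$, with vectors $x=(x_0,x')$, consider the form and the cone
\[
\ip xy=x_0y_0-x'\cdot y',\qquad \Omega=\{x\in V\colon x_0>0,\ x_0\ge\|x'\|\}.
\]
Then $\Hyp=\{x\in\Omega\colon\ip xx=1\}$ with $\cosh d(x,y)=\ip xy$, and $\partial\Hyp$ is the set of rays $[\xi]$ of isotropic vectors $\xi\in\Omega$. The isometries of $\Hyp$ are the bounded linear bijections of $V$ that preserve the form and the cone. The Cauchy--Schwarz inequality in $E$ gives two properties.
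\begin{enumerate}[label=(C\arabic*), noitemsep]
\item\label{C1} If $x,y\in\Omega$, then $\ip xy\ge0$, with equality exactly when $x$ and $y$ are isotropic and proportional.
\item\label{C2} If $x\in\Omega$ and $\ip wx=0$, then $|w_0|\le\|w'\|\,\|x'\|/x_0$. So the form is negative semi-definite on $x^\perp$. When $x$ is not isotropic, $\sqrt{-\ip ww}$ is a norm on $x^\perp$ equivalent to the norm of $V$.
\end{enumerate}

We quote two standard results. The first is the dictionary between functions and actions. The second serves only to find one loxodromic element in a non-elementary action.

\begin{fact}[{\cite[Theorem 3.4 and Corollary 3.5]{MP}}]\label{fact:GNS}
A continuous function $F\colon\Gamma\to\R_{\ge0}$ belongs to $\FF(\Gamma)$ if and only if $F(1)=1$, $F(\gamma^{-1})=F(\gamma)$ for all $\gamma$, and the kernel $F(\alpha)F(\beta)-F(\alpha^{-1}\beta)$ is of positive type. The action realizing $F$ can be chosen so that the orbit of $o$ is total, meaning that it spans a dense subspace of $V$. It is then unique up to equivariant isometry.
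\end{fact}

\begin{fact}[{\cite[Theorem 6.2.3]{DSU} and \cite[Corollary II.2.8]{BH}}]\label{fact:lox}
A group of isometries of $\Hyp$ with no loxodromic element fixes a point of $\Hyp\cup\partial\Hyp$.
\end{fact}

Until the end of Section~\ref{sec:recover} we fix an action of $\Gamma$, take $o=(1,0)$, and write $F(\gamma)=\ip{\gamma o}{o}$ and $\ell=\ell_F$. We have $\log F(\gamma)=d(o,\gamma o)+O(1)$. By the triangle inequality, $F_p$ is comparable with $F$ for every $p\in\Hyp$, and $\ell$ is invariant under conjugation. By subadditivity, for all $n\in\Z$,
\begin{equation}\label{eq:lower}
\ell(\gamma^n)=|n|\,\ell(\gamma)\qquad\text{and}\qquad F(\gamma^n)\ge\cosh\big(n\ell(\gamma)\big).
\end{equation}

\subsection{Eigenvectors in the cone}

\begin{lemma}[dominant eigenvector]\label{lem:eigen}
Every $g\in\Gamma$ has an eigenvector $g^+\in\Omega$ with eigenvalue $e^{\ell(g)}$. Every eigenvector of $g$ in $\Omega$ has eigenvalue $e^{\ell(g)}$ or $e^{-\ell(g)}$.
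\end{lemma}

\begin{proof}
Since $\|g^no\|\le\sqrt2\,F(g^n)$, the series $x_\lambda=\sum_{n\ge0}\lambda^{-n}g^no$ converges in $\Omega$ for $\lambda>e^{\ell(g)}$. It satisfies $gx_\lambda=\lambda(x_\lambda-o)$. By \eqref{eq:lower}, $\ip{x_\lambda}{o}\to\infty$ as $\lambda$ decreases to $e^{\ell(g)}$. So we may take for $g^+$ any weak limit point of $x_\lambda/\ip{x_\lambda}{o}$ in the weakly compact set $\{x\in\Omega\colon x_0=1\}$.

If $\xi\in\Omega$ has eigenvalue $\nu$, then $\ip\xi{g^+}=\nu e^{\ell(g)}\ip\xi{g^+}$. So either $\nu=e^{-\ell(g)}$, or $\xi$ is proportional to $g^+$ by \ref{C1}.
\end{proof}

Let $a$ be loxodromic and put $a^-=(a^{-1})^+$. The vectors $a^\pm$ have eigenvalues $e^{\pm\ell(a)}\ne1$, so they are isotropic and not proportional. We scale them so that $\ip{a^+}{a^-}=1$, and define the projections $P_\pm v=\ip v{a^\mp}a^\pm$.

\begin{lemma}[powers of a loxodromic]\label{lem:lox}
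The operators $a^n-e^{n\ell(a)}P_+-e^{-n\ell(a)}P_-$ are bounded uniformly in $n\in\Z$. The only points of $\Hyp\cup\partial\Hyp$ with a finite $\langle a\rangle$-orbit are $[a^+]$ and $[a^-]$.
\end{lemma}

\begin{proof}
These operators equal $a^n(1-P_+-P_-)$, and $1-P_+-P_-$ projects onto the $a$-invariant subspace $\{a^+,a^-\}^\perp$. On this subspace $a$ preserves a norm equivalent to that of $V$, by \ref{C2} with $x=a^++a^-$. This proves the first claim. If $v\in\Omega$ is not proportional to $a^-$, then $\ip v{a^-}>0$, so the rays $[a^nv]$ converge to $[a^+]$ as $n\to+\infty$. If this sequence is periodic, then $[v]=[a^+]$.
\end{proof}

\subsection{The trace inequality and continuity of the length}

\begin{lemma}[trace inequality]\label{lem:trace}
Every $g\in\Gamma$ satisfies $\big|F(g^2)/F(g)-2\cosh\ell(g)\big|\le2$.
\end{lemma}

\begin{proof}
Put $c=\cosh\ell(g)$ and $u=e^{\ell(g)/2}go-e^{-\ell(g)/2}o$. Since $\ip{go}{g^+}=e^{-\ell(g)}\ip o{g^+}$, the vector $u$ is orthogonal to $g^+$, and hence so is $gu$. Expanding gives
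\[
\ip{gu}{gu}=\ip uu=2c-2F(g),\qquad \ip{gu}u=2cF(g)-F(g^2)-1 .
\]
By \ref{C2}, the Cauchy--Schwarz inequality holds on $(g^+)^\perp$. It reads
\[
|F(g^2)+1-2cF(g)|\le2F(g)-2c .
\]
As $c\ge1$, we get $|F(g^2)-2cF(g)|\le2F(g)$.
\end{proof}

\begin{corollary}[continuity]\label{cor:continuity}
For each $\gamma\in\Gamma$, the function $F\mapsto\ell_F(\gamma)$ is continuous on $\FF(\Gamma)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:trace} gives $e^{\ell(g)}\le2+F(g^2)/F(g)\le6e^{\ell(g)}$. Taking $g=\gamma^n$, we find
\[
0\le\frac1n\log\Big(2+\frac{F(\gamma^{2n})}{F(\gamma^n)}\Big)-\ell_F(\gamma)\le\frac{\log6}n .
\]
So $\ell_F(\gamma)$ is a uniform limit of continuous functions of $F$.
\end{proof}

\section{From length functions to functions of hyperbolic type}\label{sec:recover}

\subsection{A matrix coefficient from the lengths}

\begin{lemma}[limit formula]\label{lem:limit}
If $a$ is loxodromic, then for all $g,h\in\Gamma$,
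\begin{equation}\label{eq:Psi}
\Psi_a(g,h):=\lim_{n\to+\infty}\exp\big(\ell(ha^{-n}ga^n)-2n\ell(a)\big)=\ip{ga^+}{a^+}\ip{ha^-}{a^-}.
\end{equation}
In particular, $\Psi_a(g,h)>0$ if and only if $g$ moves $[a^+]$ and $h$ moves $[a^-]$.
\end{lemma}

\begin{proof}
Put $\gamma_n=ha^{-n}ga^n$ and $c_n=e^{2n\ell(a)}$, and let $\tau$ be the right-hand side of \eqref{eq:Psi}. By Lemma~\ref{lem:lox}, the operators $\gamma_n/c_n$ converge in norm to $R=hP_-gP_+$, which is given by
\[
Rv=\ip{ga^+}{a^+}\ip v{a^-}\,ha^-\qquad\text{and satisfies}\qquad R^2=\tau R .
\]
Hence
\begin{equation}\label{eq:growth}
F(\gamma_n)/c_n\to\ip{Ro}o,\qquad F(\gamma_n^2)/c_n^2\to\tau\ip{Ro}o .
\end{equation}
If $g$ moves $[a^+]$, then $\ip{Ro}o>0$ by \ref{C1}. Since $c_n\to\infty$, Lemma~\ref{lem:trace} gives
\[
\frac{e^{\ell(\gamma_n)}}{c_n}=\frac{F(\gamma_n^2)}{c_nF(\gamma_n)}+O\Big(\frac1{c_n}\Big)\longrightarrow\tau .
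\]
Otherwise $R=0$ and $\tau=0$, and \eqref{eq:lower} gives $e^{\ell(\gamma_n)}/c_n\le2F(\gamma_n)/c_n\to0$. The last statement follows from \ref{C1}.
\end{proof}

The function $\Psi_a$ depends only on $\ell$, and replacing $\ell$ by $t\ell$ replaces $\Psi_a$ by $\Psi_a^t$. By Lemma~\ref{lem:lox}, the only points that $\Gamma$ can fix are $[a^+]$ and $[a^-]$. Therefore
\begin{equation}\label{eq:nofix}
\Gamma\text{ fixes no point of }\partial\Hyp\iff\Psi_a\ne0 .
\end{equation}

\subsection{Actions with no fixed point at infinity}

\begin{proposition}[reconstruction]\label{prop:reconstruction}
Suppose that $a$ is loxodromic and $\Psi_a(b,h)>0$, and put $\psi=\Psi_a(\,\cdot\,,h)$. There is a point $p\in\Hyp$ such that for all $\gamma\in\Gamma$,
\begin{equation}\label{eq:formula}
F_p(\gamma)=\frac{\psi(\gamma)+\psi(\gamma b)+\psi(b^{-1}\gamma)+\psi(b^{-1}\gamma b)}{2\psi(b)} .
\end{equation}
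\end{proposition}

\begin{proof}
Take $p=(a^++ba^+)/\sqrt{2\ip{ba^+}{a^+}}$, expand $\ip{\gamma p}p$, and apply \eqref{eq:Psi}.
\end{proof}

\begin{corollary}[homothetic length spectra]\label{cor:homothetic}
Suppose that $F$ is not neutral and that $\Gamma$ fixes no point of $\partial\Hyp$. If $F'\in\FF(\Gamma)$ satisfies $\ell_{F'}=t\ell_F$ with $t>0$, then $\log F'-t\log F$ is bounded.
\end{corollary}

\begin{proof}
By \eqref{eq:nofix} there are $a,b,h$ as in Proposition~\ref{prop:reconstruction}. The same elements serve for $F'$, with $\psi^t$ in place of $\psi$. Let $M(\gamma)$ be the largest of the four terms in the numerator of \eqref{eq:formula}. Then $\log F=\log M+O(1)$ and $\log F'=\log M^t+O(1)$.
\end{proof}

\begin{remark}[recovering conjugacy]
When $t=1$, formula \eqref{eq:formula} gives base points at which the two actions have exactly the same function of hyperbolic type. If neither action preserves a proper closed totally geodesic subspace, then the orbits of these points are total, and the actions are conjugate by Fact~\ref{fact:GNS}.
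\end{remark}

\begin{proposition}[non-elementarity from the lengths]\label{prop:ne}
The action is non-elementary if and only if there are loxodromic $\alpha,\beta\in\Gamma$ with $\ell(\alpha\beta)>\ell(\alpha)+\ell(\beta)$.
\end{proposition}

\begin{proof}
Suppose that the action is elementary and that $\alpha,\beta$ are loxodromic. Some point of $\Hyp\cup\partial\Hyp$ has a finite $\Gamma$-orbit. By Lemma~\ref{lem:lox}, it is represented by a common eigenvector of $\alpha$ and $\beta$ in $\Omega$. Lemma~\ref{lem:eigen} then gives $\ell(\alpha\beta)=|\ell(\alpha)\pm\ell(\beta)|\le\ell(\alpha)+\ell(\beta)$.

Suppose that the action is non-elementary. By Fact~\ref{fact:lox} there is a loxodromic $a$. No point of $\partial\Hyp$ is fixed by all the conjugates of $a$, for its $\Gamma$-orbit would then lie in $\{[a^+],[a^-]\}$. So there are conjugates $g,h$ of $a$ such that $g$ moves $[a^+]$ and $h$ moves $[a^-]$. By Lemma~\ref{lem:limit}, $\ell(ha^{-n}ga^n)\to\infty$. We take $\alpha=h$ and $\beta=a^{-n}ga^n$ with $n$ large; both have length $\ell(a)$.
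\end{proof}

\subsection{Actions with a fixed point at infinity}

\begin{proposition}[lineal and focal actions]\label{prop:focal}
Suppose that $F$ is not neutral and that $\Gamma$ fixes $[\xi]\in\partial\Hyp$. Put $L=\cosh\ell$.
\begin{enumerate}[noitemsep]
\item The function $L$ belongs to $\FF(\Gamma)$, is not focal, and has length function $\ell$. It is a pointwise limit of functions of hyperbolic type comparable with $F$.
\item If $\Gamma$ fixes a second point of $\partial\Hyp$, then $F$ is comparable with $L$. In particular $F$ is bounded on each conjugacy class.
\item Otherwise $F$ is unbounded on some conjugacy class.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale $\xi$ so that $\ip o\xi=1$, and write $\gamma\xi=e^{\chi(\gamma)}\xi$. The homomorphism $\chi\colon\Gamma\to\R$ is continuous because $e^{-\chi(\gamma)}=\ip{\gamma o}\xi$, and $\ell=|\chi|$ by Lemma~\ref{lem:eigen}.

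(1) The function $L=\cosh\chi$ comes from the action on the line $\Hyp^1$ by the translations $\chi(\gamma)$, which fixes both ends. At the points $p_s=(o+s\xi)/\sqrt{1+2s}$ of $\Hyp$ we have
\[
F_{p_s}=\frac{F+2sL}{1+2s}\xrightarrow[s\to+\infty]{}L .
\]

(2) If $[\eta]$ is a second fixed point, the invariance of $\ip\xi\eta>0$ gives $\gamma\eta=e^{-\chi(\gamma)}\eta$. Hence $F_p=L$ for the point $p\in\Hyp$ proportional to $\xi+\eta$.

(3) Choose a loxodromic $a$. After inverting it if necessary, $[\xi]=[a^-]$, so some $g\in\Gamma$ moves $[a^+]$. Then $F(a^{-n}ga^n)\to\infty$ by \eqref{eq:growth} with $h=1$.
\end{proof}

\section{Topology of the variety of actions}\label{sec:topology}

\subsection{The length function}

Homothetic functions have proportional length functions, and they are bounded on the same subsets of $\Gamma$. So neutrality depends only on the class, and so does elementarity by Proposition~\ref{prop:ne}. By \eqref{eq:nofix} and Proposition~\ref{prop:focal}, a function is focal if and only if it has a loxodromic $a$ with $\Psi_a=0$ and is unbounded on some conjugacy class. This too depends only on the class. The inclusion $\PC_{ne}(\Gamma)\subset\PC_{nf}(\Gamma)$ follows from Fact~\ref{fact:lox}.

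\begin{proof}[Proof of Theorem~\ref{thm:length}]
(1) The map $F\mapsto\ell_F$ is continuous by Corollary~\ref{cor:continuity}, hence so is the induced map $\Proj\ell$. The non-neutral functions and, by Proposition~\ref{prop:ne}, the non-elementary functions form unions of sets defined by finitely many strict inequalities between values of $\ell_F$. They therefore form open saturated subsets of $\FF(\Gamma)$, whose images are open.

(2) Let $F,F'$ be neither neutral nor focal, with $\ell_{F'}=t\ell_F$. If one of them has no fixed point at infinity, they are homothetic by Corollary~\ref{cor:homothetic}. Otherwise each has two fixed points. By Proposition~\ref{prop:focal} they are comparable with $\cosh\ell_F$ and $\cosh(t\ell_F)$, which are homothetic. Thus $\Proj\ell$ injects $\PC_{nf}(\Gamma)$ continuously into the Hausdorff space $\Proj\R^\Gamma\setminus\{0\}$, and $\PC_{nf}(\Gamma)$ is Hausdorff, as is its subspace $\PC_{ne}(\Gamma)$.

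(3) This is the first item of Proposition~\ref{prop:focal}.
\end{proof}

\subsection{Compactness}

\begin{lemma}[powers]\label{lem:powers}
If $F\in\FF(\Gamma)$ and $0<t\le1$, then $F^t\in\FF(\Gamma)$.
\end{lemma}

\begin{proof}
Write $\gamma o=F(\gamma)\,(1,q_\gamma)$ with $\|q_\gamma\|<1$, so that $F(\alpha^{-1}\beta)=F(\alpha)F(\beta)(1-q_\alpha\cdot q_\beta)$. For $|z|<1$ we have $1-(1-z)^t=\sum_{k\ge1}m_kz^k$ with all $m_k\ge0$. Hence the kernel
\[
F^t(\alpha)F^t(\beta)-F^t(\alpha^{-1}\beta)=\sum_{k\ge1}m_k\,\big(F^t(\alpha)\,q_\alpha^{\otimes k}\big)\cdot\big(F^t(\beta)\,q_\beta^{\otimes k}\big)
\]
is of positive type, and Fact~\ref{fact:GNS} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topology}]
For every $F\in\FF(\Gamma)$, the functions $F^t$ lie in the class $[F]$ and converge to the constant $\mathbf 1$ as $t\to0$. So the only open subset of $\PC(\Gamma)$ containing $[\mathbf 1]$ is the whole space, which is therefore compact. From now on $\Gamma$ is discrete and finitely generated.

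(1) By the triangle inequality, every $F\in\mathcal B(S;\mu)$ satisfies $1\le F(\gamma)\le e^{\mu|\gamma|_S}$, where $|\gamma|_S$ is the word length. The conditions of Fact~\ref{fact:GNS} are closed. So $\mathcal B(S;\mu)$ is closed in a countable product of compact intervals, hence compact and metrizable. The subsets $\mathcal A_{nn}$ and $\mathcal A_{ne}$ are closed in it by Corollary~\ref{cor:continuity}.

(4) If $F\in\mathcal A_{nn}$ is focal, then $L=\cosh\ell_F$ also belongs to $\mathcal A_{nn}$, since $L\le F$ and $\ell_L=\ell_F$. Thus $[L]\in\PA_{nf}$, and the claims follow from Theorem~\ref{thm:length}(3).

(2) The sets $\PA_{nn}$ and $\PA_{ne}$ are continuous images of compact sets. In the notation of the previous paragraph, an open set containing $[L]$ contains $[F]$. So open subsets of $\PC(\Gamma)$ that cover $\PA_{nf}$ also cover $\PA_{nn}$, and $\PA_{nf}$ is compact.

It suffices to prove the rest for $*\in\{nn,ne\}$. We have $\PA_*\subset\PC_*(\Gamma)$, by Proposition~\ref{prop:ne} when $*=ne$. Conversely, let $[F]\in\PC_*(\Gamma)$. Choose $S$ containing a loxodromic element if $*=nn$, and a pair $\alpha,\beta$ as in Proposition~\ref{prop:ne} if $*=ne$. Then $F^t\in\mathcal B(S;\mu)$ for small $t$. Since $\ell_{F^t}=t\ell_F$, we get $F^t\in\mathcal A_*(S;\mu,\varepsilon)$ for small $\varepsilon$.

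To see that the union is filtering, take $(S_1,\varepsilon_1)$ and $(S_2,\varepsilon_2)$. Put $S=S_1\cup S_2$, let $N\ge1$ bound both word lengths on $S$, and put $t=(\log\cosh\mu)/(N\mu)<1$. By the bound in (1), the map $F\mapsto F^t$ sends both sets $\mathcal A_*(S_i;\mu,\varepsilon_i)$ into $\mathcal A_*(S;\mu,t\min\{\varepsilon_1,\varepsilon_2\})$.

(3) A continuous injection from a compact space to a Hausdorff space is a homeomorphism onto its image. By Theorem~\ref{thm:length}, this applies to $\Proj\ell$ on $\PA_{ne}$ and on $\PA_{nf}$. It also applies on these sets to the map $[F]\mapsto\ell_F/\max_S\ell_F$, which is continuous on the open set of classes with $\max_S\ell_F>0$. This map takes values in the metrizable space $\R^\Gamma$, so both sets are metrizable.
\end{proof}

\section{Global rigidity from a coarse Cartan decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
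For each $g\in G$ choose an integer $n(g)$ with $g\in Ba^{n(g)}B$. In any isometric action where $B$ has bounded orbits, the triangle inequality gives, for a fixed point $y$ and uniformly in $g$,
\begin{equation}\label{eq:cartan}
d(y,gy)=d(y,a^{n(g)}y)+O(1).
\end{equation}
Let $\lambda>0$ be the stable translation length of $a$ on $X$, and fix $x\in X$. Applying \eqref{eq:cartan} to $g^k$ in $X$ gives $\lambda|n(g^k)|\le k\,d(x,gx)+O(1)$, so $n(g^k)=O(k)$ for each $g$. Now let $F\in\FF(G)$ be non-neutral and bounded on $B$. By \eqref{eq:cartan} we have $\log F(g)=\log F(a^{n(g)})+O(1)$. If $\ell_F(a)$ were zero, then $\log F(g^k)$ would be $o(k)$ for each $g$, and $F$ would be neutral. So $a$ is loxodromic for $F$, and Lemma~\ref{lem:lox} together with \eqref{eq:lower} gives
\[
\log F(g)=\ell_F(a)\,|n(g)|+O(1).
\]
The function $|n(g)|$ does not depend on $F$, so any two such functions $F$ are homothetic.
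\end{proof}

\begin{remark}[$3$-full actions]\label{rem:full}
The theorem of \cite[\S7.2]{DS} asserts that $\PC_{ne}(G)$ has at most one point under two hypotheses. The first is that $G$ has a $3$-full action on a $\mathrm{CAT}(-1)$ space $X$. Such an action has a loxodromic element $a$, and a decomposition $G=B\langle a\rangle B$ as above is part of its definition. The second is that subsets of $G$ with bounded orbits in $X$ have bounded orbits in every non-elementary continuous action on a real hyperbolic space. This makes every non-elementary $F$ bounded on $B$, so Theorem~\ref{thm:rigidity} applies.

The curvature bound, the $3$-transitivity on $\partial X$ and the amenability of boundary stabilizers are not needed. For the particular groups treated in \cite[\S7.3]{DS}, the decomposition and the boundedness hypothesis still have to be checked, and we do not repeat these verifications.
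\end{remark}

\end{document}
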